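\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\redb}{\partial^{*}}
\newcommand{\vnorm}[1]{\|#1\|}
\newcommand{\embolden}[1]{\textbf{#1}}

\begin{document}

\title{Gaussian Minimal Bubbles without Regularity Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E15, 49Q20, 60G15}
\keywords{Gaussian, bubble, isoperimetry, Ornstein-Uhlenbeck semigroup}

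\begin{abstract}
A one page proof is given of Heilman's theorem that a partition of $\R^{n}$ into $m$ sets of prescribed Gaussian volumes and least Gaussian surface area depends on at most $m-1$ coordinates.  The proof compares the partition with two of its affine images.  By a separate semigroup argument, it is then shown that for $n\geq m-1$ the minimizers are exactly the standard simplex partitions.  This is the Gaussian Multi-Bubble Theorem of Milman and Neeman, and it contains Heilman's structure dichotomy and his Double and Triple Bubble results, with no growth assumption on the singular set.  Neither proof uses any regularity of minimizers.  The second one combines the Bakry-Ledoux method with a Gaussian version of a first moment inequality that Wang recently proved on the sphere.
\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

A multi-bubble problem prescribes the volumes of several regions and asks how little surface area is needed to separate them.  In Euclidean space, the problem for two regions in $\R^{3}$ was solved in \cite{HMRR02}, and a solution for up to $n+1$ regions in $\R^{n}$ has just appeared in \cite{Wan26}.  The version for the Gaussian measure
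$$d\gamma(x)=\gamma(x)dx,\qquad\gamma(x):=(2\pi)^{-n/2}e^{-\vnorm{x}^{2}/2},\qquad x\in\R^{n},$$
is of interest in part because it is a limiting case of noise stability problems that arise in voting and in hardness of approximation \cite{IM12}.

For a partition into two sets, half spaces are optimal \cite{ST74,Bor75}.  For $m$ sets, Heilman \cite{Hei18} proved that minimizers are $(m-1)$-dimensional, and he identified them for $m=3,4$ under a growth assumption on their singular set.  Milman and Neeman \cite{MN22} identified them for all $m\leq n+1$, with no such assumption.  Both works compute second variations on the boundary of a minimizer, so both begin from regularity theorems for that boundary.  Here we prove these results using only the basic calculus of sets of finite perimeter.

The next two subsections are informal.  Complete proofs start in Section \ref{secpre}.

\subsection{Gaussian Isoperimetry for One Set}\label{secone}

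Let $I(a)$ be the Gaussian surface area of a half space of Gaussian volume $a$.  Among sets of a given volume, half spaces have the largest first moment:
\begin{equation}\label{half}
\Big\|\int_{A}x\,d\gamma(x)\Big\|\leq I(\gamma(A)).
\end{equation}
(For a unit vector $v$, the integral of $\langle x,v\rangle$ over $A$ is largest when $A$ is a superlevel set of $\langle x,v\rangle$.)  The semigroup method \cite{BL96,Led98} converts this easy inequality into the isoperimetric inequality.  Let $u=T_{t}1_{A}$ be the Ornstein-Uhlenbeck evolution of $1_{A}$, and let $\rho_{t}:=\sqrt{1-e^{-2t}}$.  The gradient of $u$ is a multiple of the first moment of a translated and dilated copy of $A$, so \eqref{half} bounds $\vnorm{\nabla u}$ by $e^{-t}\rho_{t}^{-1}I(u)$.  Since $I''=-1/I$,
$$\frac{d}{dt}\int I(u)\,d\gamma=\int\frac{\vnorm{\nabla u}^{2}}{I(u)}\,d\gamma\leq\frac{\rho_{t}'}{\rho_{t}}\int I(u)\,d\gamma.$$
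So $\rho_{t}^{-1}\int I(u)\,d\gamma$ is nonincreasing.  It starts at no more than the surface area of $A$, and it ends at $I(\gamma(A))$.

\subsection{Gaussian Isoperimetry of Multiple Sets}

Write $P(\Omega)$ for the total Gaussian surface area of a partition $\Omega=(\Omega_{1},\ldots,\Omega_{m})$, as defined in Section \ref{secpre}.  As in \cite{Hei18,MN22}, area is measured on reduced boundaries.  Sets that differ by a null set are identified.

\begin{prob}[\embolden{Gaussian Multi-Bubble Problem}]\label{prob1}
Given $n\geq1$, $m\geq2$ and positive numbers $a_{1},\ldots,a_{m}$ with sum $1$, minimize $P(\Omega)$ over all measurable partitions $\Omega$ of $\R^{n}$ such that $\gamma(\Omega_{i})=a_{i}$ for all $1\leq i\leq m$.
\end{prob}

The main theorem of \cite{Hei18} is the following.  It has no restriction on $m$ and $n$.

\begin{theorem}[\embolden{Dimension Reduction}]\label{thm0}
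Let $\Omega$ be a minimizer in Problem \ref{prob1}, and let $\ell$ be the dimension of
$$V:=\operatorname{span}\Big\{\int_{\Omega_{i}}x\,d\gamma(x)\colon1\leq i\leq m\Big\}.$$
Then $\ell\leq m-1$, and after a rotation there are sets $\Omega_{i}'\subseteq\R^{\ell}$ such that $\Omega_{i}=\Omega_{i}'\times\R^{n-\ell}$ for all $1\leq i\leq m$.
\end{theorem}

To prove it, we translate $\Omega$ by about $\pm t$ in a direction $v\perp V$, and we simultaneously stretch that direction by the factor $\sqrt{1+t^{2}}$.  The stretching cancels the second order change of the Gaussian weight.  The volumes then move by only $O(t^{3})$, whereas the average surface area drops by a multiple of $t^{2}$ unless $v$ is tangent to the boundary.

\begin{definition}
A \embolden{standard simplex partition} of $\R^{n}$ is one of the form
$$\Omega_{i}=y+\{x\in\R^{n}\colon\langle x,v_{i}\rangle=\max_{1\leq j\leq m}\langle x,v_{j}\rangle\},\qquad1\leq i\leq m,$$
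where $y\in\R^{n}$ and $v_{1},\ldots,v_{m}$ are the vertices of a regular simplex with center $0$.  This requires $n\geq m-1$.
\end{definition}

\begin{theorem}[\embolden{Gaussian Multi-Bubble Theorem}, {\cite{MN22}}]\label{thm1}
Let $n\geq m-1$.  There is a standard simplex partition with volumes $a_{1},\ldots,a_{m}$, and such partitions are exactly the minimizers in Problem \ref{prob1}.
\end{theorem}

Our proof repeats Section \ref{secone}, with $I$ replaced by the surface area of the standard simplex partition.  What is missing is an analogue of \eqref{half}.  We obtain one in Lemma \ref{moment}, by showing that the largest possible correlation between a Gaussian vector and a random vertex of the simplex, with given law, is concave in the covariance matrix.

The remaining results of \cite{Hei18} follow at once, without the growth assumption made there.

\begin{cor}[\embolden{Structure Dichotomy, Double and Triple Bubbles}]\label{cor1}
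Let $\Omega$ be a minimizer in Problem \ref{prob1}.  Then either each interface between two of the sets lies in a hyperplane, or the sets depend on at most $m-2$ coordinates.  If $m=3$ and $n\geq2$, or if $m=4$ and $n\geq3$, then $\Omega$ is a standard simplex partition.
\end{cor}
\begin{proof}
If $n\leq m-2$, the second alternative is automatic.  Otherwise apply Theorem \ref{thm1}.
\end{proof}

\subsection{Related Work}

Testing stability with translations is the idea of \cite{CM12,MR15,BBJ17} for one set, and of \cite{Hei18,MN22} for several.  Dilations are used alongside translations in \cite{CM12}.  Our proof of Theorem \ref{thm0} is a finite version of that test.  It needs no smoothness of the interfaces, no Euler-Lagrange equation, no second variation formula and no cutoff at infinity.

The proof of Theorem \ref{thm1} in \cite{MN22} uses the structure of minimizers near triple and quadruple junctions, Schauder estimates for their curvature, and a maximum principle for the isoperimetric profile.  The argument of \cite{Hei19} replaces the last of these by volume-preserving second variations.  Milman and Neeman remark that they did not know how to use semigroup methods for this problem.

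The work closest to our proof of Theorem \ref{thm1} is Wang's recent preprint \cite{Wan26} on the sphere and Euclidean space.  (The preprints \cite{Pre26a,Pre26b} also treat the critical case of those problems.)  Wang proves that an optimal assignment value is concave in a Gram matrix, deduces a sharp first moment inequality from a supporting hyperplane, and turns it into a differential inequality along M\"obius images of the partition.  We follow the same three steps and claim no priority for this plan.  The first and third steps are carried out differently here.  Wang obtains concavity from a covariance bound on clipped spheres, proved by displacement interpolation, together with rotations that remove the flux through each interface.  We smooth the maximum function and apply one Poincar\'e inequality on $\R^{m-1}$.  The comparison on the M\"obius orbit is replaced by a monotone function of one variable.  One can also pass from spheres of large dimension to the Gaussian inequality, as in \cite{Cor08}, but that limit loses the equality cases.

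The Poincar\'e inequality in Lemma \ref{poincare} is a case of Cordero-Erausquin's Brascamp-Lieb inequality \cite{CE19} for matrix weights that are log-concave in the sense of Raufi \cite{Rau13}.  We prove the case we need, by the same $L^{2}$ method.  The semigroup estimates are modeled on \cite{BL96,Led98}, and equality cases were extracted from a semigroup proof in \cite{CK01}.

\subsection{Organization}

\begin{itemize}
\item Section \ref{secred} proves Theorem \ref{thm0}.  It is independent of the later sections.
\item Sections \ref{secmodel} and \ref{secconcave} prove the first moment inequality.
\item Sections \ref{secsemi} and \ref{secmain} deduce Theorem \ref{thm1} from it.
\end{itemize}
Section \ref{secpre} fixes notation, and Section \ref{secconc} comments on the case $m>n+1$.

\section{Preliminaries and Notation}\label{secpre}

We write $\gamma$ for the standard Gaussian measure in any dimension, and also for its density.  Vectors are columns, and $\tp$ denotes transpose.  For a bounded measurable $u\colon\R^{n}\to\R$, let
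$$\TV(u):=\sup\Big\{\int u\operatorname{div}(\gamma X)\,dx\colon X\in C_{c}^{\infty}(\R^{n},\R^{n}),\ \vnorm{X}\leq1\Big\}.$$
This functional is lower semicontinuous in $L^{1}(\gamma)$, and it equals $\int\vnorm{\nabla u}\,d\gamma$ when $u$ is locally Lipschitz.  For a set $A$ and a partition $\Omega$, define
$$P(A):=\TV(1_{A}),\qquad P(\Omega):=\frac{1}{2}\sum_{i=1}^{m}P(\Omega_{i}).$$
So $P(\Omega)$ counts each interface once.  (In \cite{Hei18} the ambient dimension is $n+1$, and areas carry an extra factor $\sqrt{2\pi}$.)

We use two standard facts \cite[Theorem 15.9, Proposition 17.1]{Mag12}.  Suppose $P(A)<\infty$.  Let $\redb A$ be the reduced boundary of $A$ and $N$ its exterior unit normal.  First, in the sense of distributions,
\begin{equation}\label{degiorgi}
\nabla1_{A}=-N\,\mH^{n-1}|_{\redb A},\qquad\text{and so}\qquad P(A)=\int_{\redb A}\gamma\,d\mH^{n-1}.
\end{equation}
Second, if $\Psi$ is a smooth diffeomorphism of $\R^{n}$ such that $\Psi$ and $\Psi^{-1}$ are Lipschitz, then
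\begin{equation}\label{area}
P(\Psi(A))=\int_{\redb A}\gamma(\Psi(x))\,|\det D\Psi(x)|\,\vnorm{(D\Psi(x)\tp)^{-1}N(x)}\,d\mH^{n-1}(x).
\end{equation}

\section{Dimension Reduction}\label{secred}

\begin{proof}[Proof of Theorem \ref{thm0}]
The $m$ vectors spanning $V$ sum to zero, so $\ell\leq m-1$.  Parallel slabs are competitors, so $P(\Omega)<\infty$.  It suffices to show that for each unit vector $v\perp V$, the distributional derivative of every $1_{\Omega_{i}}$ in the direction $v$ is zero.  After a rotation, $v=(1,0,\ldots,0)$.  By \eqref{degiorgi}, we must show that
$$\delta:=\frac{1}{2}\sum_{i=1}^{m}\int_{\redb\Omega_{i}}\langle v,N\rangle^{2}\gamma\,d\mH^{n-1}=0.$$

\embolden{Step 1: Two affine images.}  For small $t\in\R$, let $\sigma:=\sqrt{1+t^{2}}$ and
$$\Psi_{t}(x):=(\sigma x_{1}-t/\sigma,\,x_{2},\ldots,x_{n}).$$
Expanding the square in the exponent,
$$\gamma(\Psi_{t}(x))\det D\Psi_{t}=\kappa_{t}\,w(tx_{1})\,\gamma(x),\qquad w(u):=e^{u-u^{2}/2},\qquad\kappa_{t}:=\sigma e^{-t^{2}/(2\sigma^{2})}=1+O(t^{4}).$$
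There is a constant $C$ such that, for all $u\in\R$,
\begin{equation}\label{wfacts}
|w(u)-1-u|\leq C|u|^{3},\qquad\frac{w(u)+w(-u)}{2}=e^{-u^{2}/2}\cosh u\leq1.
\end{equation}
Since $\int_{\Omega_{i}}x_{1}\,d\gamma=0$, the first inequality gives
\begin{equation}\label{vol}
\gamma(\Psi_{t}(\Omega_{i}))=\kappa_{t}\int_{\Omega_{i}}w(tx_{1})\,d\gamma=a_{i}+O(|t|^{3}).
\end{equation}
The last factor in \eqref{area} is $(1-t^{2}\langle v,N\rangle^{2}/\sigma^{2})^{1/2}\leq1-t^{2}\langle v,N\rangle^{2}/(2\sigma^{2})$, for both $\Psi_{t}$ and $\Psi_{-t}$.  So the second inequality in \eqref{wfacts} gives
\begin{equation}\label{drop}
\frac{P(\Psi_{t}(\Omega))+P(\Psi_{-t}(\Omega))}{2}\leq\kappa_{t}\Big(P(\Omega)-\frac{t^{2}\delta}{2\sigma^{2}}\Big).
\end{equation}

\embolden{Step 2: Restoring the volumes.}  This step is standard; compare \cite[Chapter 29]{Mag12}.  The linear map $X\mapsto(\int_{\Omega_{i}}\operatorname{div}(\gamma X)\,dx)_{i=1}^{m}$ sends $C_{c}^{\infty}(\R^{n},\R^{n})$ into $E:=\{\lambda\in\R^{m}\colon\sum_{i}\lambda_{i}=0\}$.  It is onto.  Indeed, if $\lambda\in E$ is orthogonal to its image, then $\sum_{i}\lambda_{i}1_{\Omega_{i}}$ has zero distributional gradient, so all $\lambda_{i}$ are equal and $\lambda=0$.  Choose $X_{1},\ldots,X_{m-1}$ that are sent to a basis of $E$, and for small $s\in\R^{m-1}$ consider the diffeomorphism $R_{s}(x):=x+\sum_{k}s_{k}X_{k}(x)$.

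The map $(t,s)\mapsto(\gamma(R_{s}\Psi_{t}(\Omega_{i}))-a_{i})_{i=1}^{m}\in E$ is smooth near $(0,0)$, by a change of variables, and its derivative in $s$ at $(0,0)$ is invertible.  By the Implicit Function Theorem and \eqref{vol}, it vanishes at some $s=s(t)=O(|t|^{3})$.  The fields $X_{k}$ have compact support, so \eqref{area} shows that $R_{s}$ multiplies surface areas by at most $1+O(\vnorm{s})$.  Minimality of $\Omega$ now gives
$$P(\Omega)\leq P(R_{s(t)}\Psi_{t}(\Omega))\leq(1+O(|t|^{3}))\,P(\Psi_{t}(\Omega)).$$
Averaging over $t$ and $-t$ and using \eqref{drop}, we get $t^{2}\delta\leq O(|t|^{3})$.  Hence $\delta=0$.
\end{proof}

\section{Simplex Partitions and Their Affine Images}\label{secmodel}

Let $d:=m-1$.  Fix the vertices $z_{1},\ldots,z_{m}\in\R^{d}$ of a regular simplex with center $0$ and \emph{edge length $1$}, and let $K$ be the interior of this simplex.  Each $b\in K$ is uniquely $b=\sum_{i}a_{i}z_{i}$ with $a_{i}>0$ and $\sum_{i}a_{i}=1$.  We use $b$ to record the volumes $a_{1},\ldots,a_{m}$.  For $b\in K$ and a positive semidefinite $d\times d$ matrix $S$, define
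\begin{equation}\label{Gdef}
h(y):=\max_{1\leq i\leq m}\langle y,z_{i}\rangle,\qquad G(S,b):=\inf_{c\in\R^{d}}\Big(\int h(c+S^{1/2}x)\,d\gamma(x)-\langle c,b\rangle\Big).
\end{equation}
Since $h$ is Lipschitz, $G$ is continuous in $S$.  For $S=\Id$, the formulas below for the volumes and for $\nabla_{b}^{2}G$ are in \cite{MN22}.

\begin{lemma}[\embolden{Derivatives of $G$}]\label{model}
Let $S$ be positive definite and $b=\sum_{i}a_{i}z_{i}\in K$.  The infimum in \eqref{Gdef} is attained at a unique $c$, which is also the only $c$ for which the sets
$$\Theta_{i}:=\{x\in\R^{d}\colon\langle c+S^{1/2}x,z_{i}\rangle=h(c+S^{1/2}x)\}$$
have volumes $a_{i}$.  Let $A_{ij}>0$ be the Gaussian area of the facet $\Theta_{i}\cap\Theta_{j}$, and put
$$r_{ij}:=\vnorm{S^{1/2}(z_{i}-z_{j})},\qquad L=L(S,b):=\sum_{1\leq i<j\leq m}\frac{A_{ij}}{r_{ij}}(z_{i}-z_{j})(z_{i}-z_{j})\tp.$$
Then $L$ is positive definite, $G$ is smooth near $(S,b)$, and
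\begin{equation}\label{Gfacts}
\nabla_{S}G=\frac{1}{2}L,\qquad\nabla_{b}^{2}G=-L^{-1},\qquad G=\sum_{i=1}^{m}\int_{\Theta_{i}}\langle S^{1/2}x,z_{i}\rangle\,d\gamma=\Tr(SL).
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi(S,c)$ be the integral in \eqref{Gdef}.  It is a convolution of $h$ with a Gaussian density, so it is smooth and satisfies the heat equation $\nabla_{S}\phi=\frac{1}{2}\nabla_{c}^{2}\phi$.  For any $c$, we have $\nabla_{c}\phi=\sum_{i}\gamma(\Theta_{i})z_{i}$.  The divergence theorem on the polyhedron $\Theta_{i}$ gives $\int_{\Theta_{i}}x\,d\gamma=\sum_{j\neq i}A_{ij}S^{1/2}(z_{i}-z_{j})/r_{ij}$.  So, letting the second derivative fall on the density,
\begin{equation}\label{hess}
(\nabla_{c}^{2}\phi)S^{1/2}=\sum_{i=1}^{m}z_{i}\Big(\int_{\Theta_{i}}x\,d\gamma\Big)\tp=LS^{1/2}.
\end{equation}
Every $A_{ij}$ is positive, since $\Theta$ is an affine image of a standard simplex partition.  Thus $\nabla_{c}^{2}\phi=L$ is positive definite.  By Jensen's inequality, $\phi(S,c)-\langle c,b\rangle\geq h(c)-\langle c,b\rangle$, which tends to $\infty$ with $\vnorm{c}$ since $b\in K$.  So there is a unique minimizer $c$.  It is characterized by $\nabla_{c}\phi=b$, that is, by $\gamma(\Theta_{i})=a_{i}$ for all $i$.  By the Implicit Function Theorem it is smooth in $(S,b)$, with $D_{b}c=L^{-1}$.  Then $\nabla_{S}G=\nabla_{S}\phi$ and $\nabla_{b}G=-c$, which gives the first two formulas.  For the last, write $h(c+S^{1/2}x)=\langle c+S^{1/2}x,z_{i}\rangle$ on $\Theta_{i}$, cancel $\langle c,b\rangle$, and use \eqref{hess}.
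\end{proof}

When $S=\Id$, all $r_{ij}$ equal $1$, so
\begin{equation}\label{Jdef}
J(b):=G(\Id,b)=\Tr L(\Id,b)=\sum_{1\leq i<j\leq m}A_{ij}.
\end{equation}
A standard simplex partition of $\R^{n}$ is a rotation of the product of such a $\Theta$ with $\R^{n-d}$.  So for $n\geq d$, one exists with volumes $a_{1},\ldots,a_{m}$, and every one with these volumes has surface area $J(b)$.

\begin{lemma}[\embolden{Comparison with Half Spaces}]\label{compare}
If $b=\sum_{i}a_{i}z_{i}\in K$, then
$$J(b)\leq\sum_{i\colon a_{i}\leq1/2}I(a_{i}).$$
In particular, $J$ is bounded.
\end{lemma}
\begin{proof}
Let $a_{k}$ be a largest volume, so that $a_{i}\leq1/2$ for $i\neq k$.  The vectors $\int_{\Theta_{i}}x\,d\gamma$ sum to zero.  So by \eqref{Gfacts} and \eqref{half},
$$J(b)=\sum_{i\neq k}\Big\langle\int_{\Theta_{i}}x\,d\gamma,\,z_{i}-z_{k}\Big\rangle\leq\sum_{i\neq k}I(a_{i}).\qedhere$$
\end{proof}

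\section{Concavity and the First Moment Inequality}\label{secconcave}

We approximate $h$ by the smooth function
$$\psi(y):=\log\sum_{i=1}^{m}e^{\langle y,z_{i}\rangle},\qquad h\leq\psi\leq h+\log m.$$
Given $y$, let $\zeta$ be the centered random vector equal to $z_{i}-\nabla\psi(y)$ with probability $e^{\langle y,z_{i}\rangle-\psi(y)}$.  The derivatives of $\psi$ at $y$ of order at least two are the cumulants of $\zeta$.  In particular they are bounded, and $\nabla^{2}\psi=\E\zeta\zeta\tp$ is positive definite.

\begin{lemma}[\embolden{Matrix-Weighted Poincar\'e Inequality}]\label{poincare}
Let $c\in\R^{d}$, let $U$ be a $d\times d$ matrix, and let $W(x):=(\nabla^{2}\psi)(c+Ux)$.  If $X\colon\R^{d}\to\R^{d}$ is affine and $\int WX\,d\gamma=0$, then
$$\int\langle WX,X\rangle\,d\gamma\leq\sum_{k=1}^{d}\int\langle W\partial_{k}X,\partial_{k}X\rangle\,d\gamma.$$
\end{lemma}
\begin{proof}
\embolden{Step 1: A pointwise inequality.}  Let $\Gamma_{k}:=W^{-1}\partial_{k}W$.  We claim that at every point,
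\begin{equation}\label{curv}
\sum_{j,k=1}^{d}\langle W(\partial_{j}\Gamma_{k})\xi_{k},\xi_{j}\rangle\leq0,\qquad\forall\,\xi_{1},\ldots,\xi_{d}\in\R^{d}.
\end{equation}
Let $e_{1},\ldots,e_{d}$ be the standard basis.  Write $p:=\sum_{k}\langle\zeta,Ue_{k}\rangle\langle\zeta,\xi_{k}\rangle=\langle B\zeta,\zeta\rangle$ with $B$ symmetric.  The formulas for third and fourth cumulants say that
$$\eta:=\sum_{k}(\partial_{k}W)\xi_{k}=\E(p\,\zeta),\qquad\sum_{j,k}\langle(\partial_{j}\partial_{k}W)\xi_{k},\xi_{j}\rangle=\operatorname{Var}(p)-2\Tr(BWBW).$$
Now $\zeta$ takes $d+1$ affinely independent values, so \emph{every function of $\zeta$ is affine}.  Hence $p=\E p+\langle\omega,\zeta\rangle$ for some $\omega\in\R^{d}$.  Then $\eta=W\omega$ and $\operatorname{Var}(p)=\langle W\omega,\omega\rangle=\langle W^{-1}\eta,\eta\rangle$.  Since $W\partial_{j}\Gamma_{k}=\partial_{j}\partial_{k}W-(\partial_{j}W)W^{-1}\partial_{k}W$, the left side of \eqref{curv} is
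$$\operatorname{Var}(p)-2\Tr(BWBW)-\langle W^{-1}\eta,\eta\rangle=-2\Tr\big((W^{1/2}BW^{1/2})^{2}\big)\leq0.$$

\embolden{Step 2: Bochner's formula.}  Consider the Hilbert space of vector fields with inner product $(X,Y)_{W}:=\int\langle WX,Y\rangle\,d\gamma$.  Write $\vnorm{\nabla Y}_{W}^{2}:=\sum_{k}\vnorm{\partial_{k}Y}_{W}^{2}$, and define
$$\mA Y:=(\gamma W)^{-1}\sum_{k}\partial_{k}(\gamma W\partial_{k}Y)=\Delta Y+\sum_{k}(\Gamma_{k}-x_{k})\partial_{k}Y.$$
For smooth fields, one of which has compact support, $(X,\mA Y)_{W}=-\sum_{k}(\partial_{k}X,\partial_{k}Y)_{W}$.  Also $\partial_{j}\mA Y=\mA\partial_{j}Y-\partial_{j}Y+\sum_{k}(\partial_{j}\Gamma_{k})\partial_{k}Y$.  So for $Y\in C_{c}^{\infty}$, \eqref{curv} gives
\begin{equation}\label{bochner}
\vnorm{\mA Y}_{W}^{2}=-\sum_{j}(\partial_{j}\mA Y,\partial_{j}Y)_{W}\geq\sum_{j}\vnorm{\nabla\partial_{j}Y}_{W}^{2}+\vnorm{\nabla Y}_{W}^{2}\geq\vnorm{\nabla Y}_{W}^{2}.
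\end{equation}

\embolden{Step 3: Duality.}  Suppose $Z$ has finite norm and is orthogonal to $\mA(C_{c}^{\infty})$.  Then $\mA Z=0$ weakly, and $Z$ is smooth since the principal part of $\mA$ is the Laplacian.  For a scalar $\chi\in C_{c}^{\infty}$,
$$0=-(\chi^{2}Z,\mA Z)_{W}=\vnorm{\nabla(\chi Z)}_{W}^{2}-\sum_{k}\vnorm{(\partial_{k}\chi)Z}_{W}^{2}.$$
Taking $\chi=1$ on the ball of radius $R$ and $\vnorm{\nabla\chi}\leq1/R$, then letting $R\to\infty$, we find that $Z$ is constant.  By hypothesis $X$ is orthogonal to the constants.  So there are $Y_{i}\in C_{c}^{\infty}$ with $\mA Y_{i}\to X$, and by \eqref{bochner},
$$\vnorm{X}_{W}^{2}=\lim_{i\to\infty}(X,\mA Y_{i})_{W}\leq\vnorm{\nabla X}_{W}\limsup_{i\to\infty}\vnorm{\nabla Y_{i}}_{W}\leq\vnorm{\nabla X}_{W}\vnorm{X}_{W}.\qedhere$$
\end{proof}

\begin{lemma}[\embolden{Concavity in the Covariance}]\label{concave}
For each $b\in K$, the function $S\mapsto G(S,b)$ is concave on the positive semidefinite matrices.
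\end{lemma}
\begin{proof}
Define $\widetilde{G}(S)$ by \eqref{Gdef} with $\psi$ in place of $h$.  Since $0\leq\widetilde{G}-G\leq\log m$ and $G(\beta^{2}S,b)=\beta G(S,b)$ for $\beta>0$, we have $G(S,b)=\lim_{\beta\to\infty}\beta^{-1}\widetilde{G}(\beta^{2}S)$.  By continuity of $G$, it suffices to show that $g(t):=\widetilde{G}(S_{t})$ is concave whenever $S_{t}$ is an affine path of positive definite matrices.

Let $U=U_{t}:=S_{t}^{1/2}$.  As in Lemma \ref{model}, the infimum is attained at a unique $c=c_{t}$, which is smooth in $t$ and satisfies
\begin{equation}\label{crit}
\int\nabla\psi(c+Ux)\,d\gamma=b.
\end{equation}
Denote $t$-derivatives by dots.  Let $X(x):=\dot{c}+\dot{U}x$, let $W$ be as in Lemma \ref{poincare}, and let $\overline{W}:=\int W\,d\gamma$.  Differentiating \eqref{crit} gives $\int WX\,d\gamma=0$.  Now differentiate $g=\int\psi(c+Ux)\,d\gamma-\langle c,b\rangle$ twice.  The terms containing $\ddot{c}$ cancel by \eqref{crit}, and Gaussian integration by parts gives
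$$\ddot{g}=\int\langle WX,X\rangle\,d\gamma+\int\langle\nabla\psi(c+Ux),\ddot{U}x\rangle\,d\gamma=\int\langle WX,X\rangle\,d\gamma+\Tr(\overline{W}U\ddot{U}\tp).$$
Since $UU\tp$ is affine in $t$, we have $U\ddot{U}\tp+\ddot{U}U\tp=-2\dot{U}\dot{U}\tp$.  So the last term is
$$-\Tr(\overline{W}\dot{U}\dot{U}\tp)=-\sum_{k=1}^{d}\int\langle W\partial_{k}X,\partial_{k}X\rangle\,d\gamma,$$
and $\ddot{g}\leq0$ by Lemma \ref{poincare}.
\end{proof}

We can now extend \eqref{half} to $m$ sets.  The spherical counterpart is in \cite[Section 3]{Wan26}.

\begin{lemma}[\embolden{First Moment Inequality}]\label{moment}
Let $n\geq1$ and let $\Omega$ be a measurable partition of $\R^{n}$ into $m$ sets of positive volume.  Put
$$f:=\sum_{i=1}^{m}z_{i}1_{\Omega_{i}},\qquad b:=\int f\,d\gamma,\qquad M:=\int f(x)\,x\tp d\gamma(x),\qquad L:=L(\Id,b).$$
Then $Q:=\Tr(M\tp L^{-1}M)$ satisfies $Q\leq J(b)$.
\end{lemma}
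\begin{proof}
Let $U:=L^{-1}M$ and $S:=UU\tp$, so that $Q=\Tr(U\tp M)=\Tr(SL)$.  For every $c\in\R^{d}$,
\begin{equation}\label{assign}
Q=\int\langle c+Ux,f(x)\rangle\,d\gamma-\langle c,b\rangle\leq\int h(c+Ux)\,d\gamma-\langle c,b\rangle.
\end{equation}
The vector $Ux$ is Gaussian with covariance $S$, so $Q\leq G(S,b)$.  By Lemma \ref{concave}, $G(\cdot,b)$ lies below its tangent plane at $\Id$.  So by \eqref{Gfacts} and \eqref{Jdef},
\begin{equation}\label{tangent}
Q\leq G(S,b)\leq J(b)+\frac{1}{2}\Tr((S-\Id)L)=\frac{J(b)+Q}{2}.\qedhere
\end{equation}
\end{proof}

\section{Semigroup Estimates}\label{secsemi}

For $t>0$ and a bounded measurable function $u$ on $\R^{n}$, let
$$\rho_{t}:=\sqrt{1-e^{-2t}},\qquad T_{t}u(x):=\int u(e^{-t}x+\rho_{t}y)\,d\gamma(y).$$
Note that $\rho_{t}'=e^{-2t}/\rho_{t}$.  The function $T_{t}u$ is smooth and solves $\partial_{t}T_{t}u=\mL T_{t}u$, where $\mL:=\Delta-\langle x,\nabla\rangle$.  It tends to $u$ in $L^{1}(\gamma)$ as $t\to0$, and to $\int u\,d\gamma$ pointwise as $t\to\infty$.  Differentiating the kernel,
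\begin{equation}\label{grad}
\nabla T_{t}u(x)=\frac{e^{-t}}{\rho_{t}}\int u(e^{-t}x+\rho_{t}y)\,y\,d\gamma(y).
\end{equation}

\begin{lemma}[\embolden{Differentiation Formula}]\label{diff}
Let $f$ be bounded, measurable and vector-valued, and let $F:=T_{t}f$.  Let $\theta$ be smooth and bounded on an open set containing all values of $F$ for $t>0$.  Suppose that
$$q:=-\sum_{k=1}^{n}\langle\nabla^{2}\theta(F)\partial_{k}F,\partial_{k}F\rangle$$
is bounded on $[s,\infty)\times\R^{n}$ for each $s>0$.  Then $\frac{d}{dt}\int\theta(F)\,d\gamma=\int q\,d\gamma$ for all $t>0$.
\end{lemma}
\begin{proof}
The chain rule gives $\partial_{t}\theta(F)=\mL\theta(F)+q$.  Multiply by $\chi(x/R)\gamma(x)$, where $\chi\in C_{c}^{\infty}$ equals $1$ near $0$.  Integrate over $[s,t]\times\R^{n}$ and move $\mL$ onto the cutoff.  As $R\to\infty$, the functions $\mL[\chi(\cdot/R)]$ stay uniformly bounded and tend to $0$ pointwise, so the Dominated Convergence Theorem applies.
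\end{proof}

\begin{lemma}[\embolden{Small Times}]\label{small}
Suppose $0<\gamma(A)<1$ and $P(A)<\infty$, and let $u:=T_{t}1_{A}$.  Then
$$\limsup_{t\to0^{+}}\frac{1}{\rho_{t}}\int_{\{u\leq1/2\}}I(u)\,d\gamma\leq\frac{1}{2}P(A).$$
\end{lemma}
\begin{proof}
We use two gradient bounds:
\begin{equation}\label{two}
\vnorm{\nabla u}\leq\frac{e^{-t}}{\rho_{t}}I(u),\qquad\int\vnorm{\nabla u}\,d\gamma\leq e^{-t}P(A).
\end{equation}
The first follows from \eqref{grad} and \eqref{half}.  For the second, write $u(x)=\int_{A}k(x,y)\,dy$, where $k(x,y):=\rho_{t}^{-n}\gamma((y-e^{-t}x)/\rho_{t})$.  Since $\nabla_{x}k=-e^{-t}\nabla_{y}k$, \eqref{degiorgi} gives $\vnorm{\nabla u(x)}\leq e^{-t}\int_{\redb A}k(x,y)\,d\mH^{n-1}(y)$.  Now integrate in $x$, using $\int k(x,y)\,d\gamma(x)=\gamma(y)$.

By Lemma \ref{diff}, the identity $I''=-1/I$ and \eqref{two},
$$\frac{d}{dt}\int I(u)\,d\gamma=\int\frac{\vnorm{\nabla u}^{2}}{I(u)}\,d\gamma\leq\frac{e^{-t}}{\rho_{t}}\int\vnorm{\nabla u}\,d\gamma\leq\rho_{t}'P(A).$$
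As $t\to0$, $\int I(u)\,d\gamma\to0$, since $I$ is continuous on $[0,1]$ and vanishes at $0$ and $1$.  Therefore
\begin{equation}\label{total}
\frac{1}{\rho_{t}}\int I(u)\,d\gamma\leq P(A).
\end{equation}
On the other hand, \eqref{two} gives
$$\frac{1}{\rho_{t}}\int_{\{u>1/2\}}I(u)\,d\gamma\geq\int_{\{u>1/2\}}\vnorm{\nabla u}\,d\gamma=\TV(\max(u,1/2)).$$
As $t\to0$, $\max(u,1/2)\to(1+1_{A})/2$ in $L^{1}(\gamma)$.  By lower semicontinuity, the lower limit of the right side is at least $P(A)/2$.  Subtract this from \eqref{total}.
\end{proof}

\section{Proof of the Multi-Bubble Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\Omega$ be a partition of $\R^{n}$ with volumes $a_{1},\ldots,a_{m}$ and $P(\Omega)<\infty$.  Let $f:=\sum_{i}z_{i}1_{\Omega_{i}}$ and $b:=\sum_{i}a_{i}z_{i}$.  By the discussion after \eqref{Jdef}, it suffices to show that $P(\Omega)\geq J(b)$, and that equality forces $\Omega$ to be a standard simplex partition.  We do this for every $n\geq1$.

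\embolden{Step 1: The inequality.}  Let $F:=T_{t}f=\sum_{i}(T_{t}1_{\Omega_{i}})z_{i}$, which takes values in $K$.  Fix $t>0$ and $x\in\R^{n}$, and apply Lemma \ref{moment} to the partition $\rho_{t}^{-1}(\Omega-e^{-t}x)$.  Its mean is $F(x)$, and by \eqref{grad} its moment matrix is $e^{t}\rho_{t}DF(x)$.  Since $\nabla^{2}J=-L(\Id,\cdot)^{-1}$, we get
\begin{equation}\label{key}
0\leq q:=-\sum_{k=1}^{n}\langle\nabla^{2}J(F)\partial_{k}F,\partial_{k}F\rangle\leq\frac{e^{-2t}}{\rho_{t}^{2}}J(F)=\frac{\rho_{t}'}{\rho_{t}}J(F).
\end{equation}
The function $J$ is bounded, so Lemma \ref{diff} applies.  It shows that
$$\Lambda(t):=\frac{1}{\rho_{t}}\int J(F)\,d\gamma\qquad\text{satisfies}\qquad\Lambda'(t)=\frac{1}{\rho_{t}}\int\Big(q-\frac{\rho_{t}'}{\rho_{t}}J(F)\Big)d\gamma\leq0.$$
By dominated convergence, $\Lambda(t)\to J(b)$ as $t\to\infty$.  Lemma \ref{compare}, followed by Lemma \ref{small} for each $\Omega_{i}$, gives $\limsup_{t\to0^{+}}\Lambda(t)\leq\frac{1}{2}\sum_{i}P(\Omega_{i})$.  Hence
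\begin{equation}\label{iso}
J(b)\leq\Lambda(t)\leq P(\Omega),\qquad\forall\,t>0.
\end{equation}

\embolden{Step 2: Equality.}  Suppose $P(\Omega)=J(b)$.  Then $\Lambda$ is constant, so by continuity the upper bound in \eqref{key} is an equality for all $(t,x)$.  Taking $t=1$ and $x=0$, a dilate of $\Omega$ attains equality in Lemma \ref{moment}.  Dilates of standard simplex partitions are again standard.  So it remains to show that any partition with $Q=J(b)$ in Lemma \ref{moment} is standard.  From now on $f,b,U,S$ refer to such a partition, as in the proof of that lemma.

Both inequalities in \eqref{tangent} are equalities.  So the concave function $g(s):=G(\Id+s(S-\Id),b)$ satisfies $g(0)=g(1)=J(b)$ and $g'(0)=0$, and it is therefore constant on $[0,1]$.  Apply Lemma \ref{model} to the positive definite matrix $S':=(\Id+S)/2$, obtaining $\Theta$, $A_{ij}$, $r_{ij}$ and $L':=L(S',b)$.  By \eqref{Gfacts}, the equations $g(1/2)=J(b)$ and $g'(1/2)=0$ say that $\Tr(S'L')=\Tr L'=J(b)$.  Adding these,
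$$2J(b)=\sum_{1\leq i<j\leq m}A_{ij}\Big(r_{ij}+\frac{1}{r_{ij}}\Big)\geq2\sum_{1\leq i<j\leq m}A_{ij}=2P(\Theta)\geq2J(b),$$
where the last step is \eqref{iso} for $\Theta$.  All $A_{ij}$ are positive, so all $r_{ij}$ equal $1$.  That is, the quadratic form $S'-\Id$ vanishes on every edge $z_{i}-z_{j}$.  By polarization it is zero in the basis $z_{1}-z_{m},\ldots,z_{d}-z_{m}$.  So $UU\tp=S=\Id$, and $U\tp\colon\R^{d}\to\R^{n}$ is an isometric embedding.

Finally, let $c$ attain the infimum defining $G(\Id,b)$.  For this $c$, both sides of \eqref{assign} equal $J(b)$, so $\langle c+Ux,f(x)\rangle=h(c+Ux)$ for almost every $x$.  Ties have measure zero, so the $i$th set of the partition is
$$-U\tp c+\{x\in\R^{n}\colon\langle x,U\tp z_{i}\rangle=\max_{1\leq j\leq m}\langle x,U\tp z_{j}\rangle\},$$
up to a null set.  This is a standard simplex partition.
\end{proof}

\section{Comments on More than $n+1$ Sets}\label{secconc}

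When $m>n+1$, Section \ref{secmain} still gives $P(\Omega)>J(b)$ for every partition $\Omega$, since the embedding $U\tp$ cannot exist.  It does not identify the minimizers.  For this reason Theorem \ref{thm1} does not replace Section \ref{secred}: in this range, Theorem \ref{thm0} still says that a minimizer is invariant in every direction orthogonal to its first moments.

\begin{thebibliography}{HMRR02}

\bibitem[BL96]{BL96} D. Bakry and M. Ledoux, \emph{L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.

\bibitem[BBJ17]{BBJ17} M. Barchiesi, A. Brancolini and V. Julin, \emph{Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality}, Ann. Probab. \textbf{45} (2017), 668--697.

\bibitem[Bor75]{Bor75} C. Borell, \emph{The Brunn-Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.

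\bibitem[CK01]{CK01} E. A. Carlen and C. Kerce, \emph{On the cases of equality in Bobkov's inequality and Gaussian rearrangement}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 1--18.

\bibitem[CM12]{CM12} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. (2) \textbf{175} (2012), 755--833.

\bibitem[CE19]{CE19} D. Cordero-Erausquin, \emph{On matrix-valued log-concavity and related Pr\'ekopa and Brascamp-Lieb inequalities}, Adv. Math. \textbf{351} (2019), 96--116.

\bibitem[C+08]{Cor08} J. Corneli, I. Corwin et al., \emph{Double bubbles in Gauss space and spheres}, Houston J. Math. \textbf{34} (2008), 181--204.

\bibitem[Hei18]{Hei18} S. Heilman, \emph{The structure of Gaussian minimal bubbles}, arXiv:1805.10203.

\bibitem[Hei19]{Hei19} S. Heilman, \emph{Stable Gaussian minimal bubbles}, arXiv:1901.03934.

\bibitem[HMRR02]{HMRR02} M. Hutchings, F. Morgan, M. Ritor\'e and A. Ros, \emph{Proof of the double bubble conjecture}, Ann. of Math. (2) \textbf{155} (2002), 459--489.

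\bibitem[IM12]{IM12} M. Isaksson and E. Mossel, \emph{Maximally stable Gaussian partitions with discrete applications}, Israel J. Math. \textbf{189} (2012), 347--396.

\bibitem[Led98]{Led98} M. Ledoux, \emph{A short proof of the Gaussian isoperimetric inequality}, High Dimensional Probability, Progr. Probab. \textbf{43}, Birkh\"auser, 1998, 229--232.

\bibitem[Mag12]{Mag12} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[MR15]{MR15} M. McGonagle and J. Ross, \emph{The hyperplane is the only stable, smooth solution to the isoperimetric problem in Gaussian space}, Geom. Dedicata \textbf{178} (2015), 277--296.

\bibitem[MN22]{MN22} E. Milman and J. Neeman, \emph{The Gaussian double-bubble and multi-bubble conjectures}, Ann. of Math. (2) \textbf{195} (2022), 89--206.

\bibitem[Pre26a]{Pre26a} \emph{Spherical and Euclidean multi-bubble problem: critical case}, arXiv:2612.11573.

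\bibitem[Pre26b]{Pre26b} \emph{The critical case of the spherical and Euclidean multi-bubble inequalities}, arXiv:2612.13811.

\bibitem[Rau13]{Rau13} H. Raufi, \emph{Log concavity for matrix-valued functions and a matrix-valued Pr\'ekopa theorem}, arXiv:1311.7343.

\bibitem[ST74]{ST74} V. N. Sudakov and B. S. Tsirelson, \emph{Extremal properties of half-spaces for spherically invariant measures}, Zap. Nauchn. Sem. LOMI \textbf{41} (1974), 14--24.

\bibitem[Wan26]{Wan26} Z. Wang, \emph{Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue}, arXiv:2612.10723.

\end{thebibliography}

\end{document}
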